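\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Large deviations in the averaging principle for SDE's with a
``full dependence'': sharp regularity of the fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}
\maketitle

{\footnotesize
We find the exact H\"older regularity of the fast diffusion matrix under
which the large deviation principle holds in fully coupled averaging. Let
the slow drift be Lipschitz in the slow variable and of class $C^\kappa$ in
the fast one. It suffices that the matrix be continuous, nondegenerate, and
either H\"older of order $1/(1+\kappa)$ in the slow variable or Lipschitz in
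the fast variable. If both exponents are lowered, by however little, the
lower bound may fail.}
\footnote{{\it AMS subject classifications.} 60F10, 60J60, 35J15.}
\footnote{{\it Key words and phrases.} Large deviations, averaging,
H\"older coefficients, principal eigenvalue.}

\section{Introduction}

This paper concerns the behaviour as $\eps\to0$ of the system
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=f(X_t,Y_t)\,dt, & X_0&=x_0,\\
dY_t&=\eps^{-2}B(X_t,Y_t)\,dt+\eps^{-1}C(X_t,Y_t)\,dW_t, & Y_0&=y_0.
\end{aligned}
\end{equation}
The slow motion $X$ lives in $\R^d$. The fast motion $Y$ lives in a smooth
compact connected Riemannian manifold $M$ of dimension $\ell$, without
boundary. As usual, $W$ is a Wiener process, and we write $a=CC^*$.

For $C=C(y)$ the large deviation principle (LDP) for $X$ goes back to
Freidlin \cite{Fr,FW}. Veretennikov \cite{V99,V05} obtained it for
$C=C(x,y)$, when $f,B,C$ are bounded and Lipschitz and $a$ is uniformly
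nondegenerate. Kifer \cite{Ki} treated hyperbolic fast motions and random
evolutions. Feng and Kurtz \cite{FK} and Kraaij and Schlottke
\cite{KS1,KS2} developed an approach through Hamilton--Jacobi equations. The
closest result to ours after \cite{V05} is due to Puhalskii \cite{Pu}. He
allows a noncompact fast space and a small slow diffusion, and needs only
continuity of $a$ and $B$ in $x$. In return $B$ has to be Lipschitz in $y$,
and $a$ has to have Lipschitz first derivatives in $y$. With H\"older
coefficients, diffusion approximations are known \cite{RX}, but we are not
aware of an LDP.

The rate function is well defined as soon as $a$ is continuous and
nondegenerate, and one might expect the LDP to need nothing more. We show
that this is false, and find how much more is needed. For example, if $f$
and $B$ are Lipschitz, as in \cite{V05}, then the Lipschitz condition on $C$
can be replaced by the H\"older condition of order $1/2$, and by no smaller
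order. No modulus of continuity in $y$ has to be prescribed for $C$, and $B$
may be merely measurable in $y$.

The difficulty is in the lower bound. The assumptions of \cite{KS1} make the
Donsker--Varadhan functionals of the frozen fast motions at nearby points
$x,x'$ comparable. For rough $a$ this is not available: on the circle, with
$B=0$, the functional is finite at a density $\mu$ only if
$\sqrt{a\mu}\in W^{1,2}$, so two such functionals may have disjoint domains.
We compare principal eigenvalues instead. The main new tool is Lemma
\ref{L-main}, which bounds the Hessian of the logarithm of a principal
eigenfunction in the mean, with the right dependence on a large potential.
Its proof uses the critical radius of Fefferman and Phong (see \cite{Sh})
and the duality arguments of Bauman \cite{Ba} and of Fabes and Stroock
\cite{FS}. To pass to the LDP we use Puhalskii's method of identifying
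subsequential rate functions \cite{Pu}, with a penalization modelled on
comparison proofs for viscosity solutions (cf.\ \cite{FK}).

Section 2 contains the statements and Section 3 the lemmas. The LDP is proved
in Section 4 and the counterexample is built in Section 5. Comments on two
standard lemmas are collected in the Appendix.

\section{Main results}

Let $\nabla$ be the covariant derivative on $M$, and put
\[
\A_xu=\tfrac12\,a(x,\cdot):\nabla^2u+B(x,\cdot)\cdot\nabla u .
\]
A solution of (\ref{sde}) is a continuous pair $(X_t,Y_t)_{t\ge0}$, adapted
to some filtration $(\F_t)$, which has the given initial values, satisfies
the first equation, and makes
$u(Y_t)-\eps^{-2}\int_0^t\A_{X_s}u(Y_s)\,ds$ a martingale for every smooth
$u$. Uniqueness is not assumed. We denote by $y^x$ the diffusion with
generator $\A_x$.

Let $\omega$ be an Osgood modulus, that is, a continuous nondecreasing
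function with $\omega(0)=0$, $\omega(r)>0$ for $r>0$, and
$\int_0^1dr/\omega(r)=\infty$. The basic example is $\omega(r)=Kr$. The
standing assumptions are as follows.

\begin{description}
\item[$(A_f)$] $f$ is bounded and Borel, and
$|f(x,y)-f(x',y)|\le\omega(|x-x'|)$.
\item[$(A_C)$] $a$ is bounded, continuous and uniformly nondegenerate.
\item[$(A_B)$] $B$ is bounded and Borel, and continuous in $x$ for each $y$.
\end{description}

For a function $V$ on $M$ let $|V|_0=\sup|V|$. If $\kappa=k+\theta$ with an
integer $k\ge0$ and $0<\theta\le1$, let $|V|_\kappa$ be the norm in
$C^{k,\theta}(M)$. Thus $|V|_1$ is the Lipschitz norm. For the lower bound
we need \emph{one} of two further conditions.

\begin{description}
\item[$(R_x)$] For some $\kappa\ge0$ we have
$\sup_x|f(x,\cdot)|_\kappa<\infty$ and
\[
|a(x,y)-a(x',y)|^{1+\kappa}\le\omega(|x-x'|).
\]
\item[$(R_y)$] $a$ is Lipschitz in $y$, uniformly in $x$.
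\end{description}

Define
\begin{gather*}
H(x,\beta)=\lim_{t\to\infty}t^{-1}\log E_y\exp\Big(\beta\int_0^t
f(x,y^x_s)\,ds\Big),\\
L(x,\alpha)=\sup_\beta\big(\alpha\beta-H(x,\beta)\big),\qquad
S(\varphi)=\int_0^TL(\varphi_t,\dot\varphi_t)\,dt ,
\end{gather*}
with $S(\varphi)=\infty$ unless $\varphi$ is absolutely continuous and
$\varphi_0=x_0$. The uniform metric on $C([0,T];\R^d)$ is denoted by $\rho$.

\begin{Theorem}\label{T1}
Assume $(A_f)$, $(A_C)$, $(A_B)$. The limit $H$ exists uniformly in $y$. It
is jointly continuous, and convex and continuously differentiable in
$\beta$. The level sets of $S$ are compact in $C([0,T];\R^d)$, and every
family of solutions of (\ref{sde}) satisfies
\begin{equation}\label{upper}
\limsup_{\eps\to0}\eps^2\log P(X^\eps\in F)\le-\inf_FS
\qquad\text{for all closed }F .
\end{equation}
If, in addition, $(R_x)$ or $(R_y)$ holds, then also
\begin{equation}\label{lower}
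\liminf_{\eps\to0}\eps^2\log P(X^\eps\in G)\ge-\inf_GS
\qquad\text{for all open }G .
\end{equation}
The initial values may depend on $\eps$, provided that $X_0^\eps\to x_0$.
\end{Theorem}

\begin{Theorem}\label{T2}
For every $\kappa\ge0$ there is a system (\ref{sde}) with $d=2$,
$M=\R/2\pi\mathbb Z$, $T=1$, $B=0$ and the following properties.
\begin{itemize}
\item[(a)] The function $f$ is continuous, Lipschitz in $x$, and
$\sup_x|f(x,\cdot)|_\kappa<\infty$.
\item[(b)] We have $1/2\le a\le3/2$. The function $a$ is H\"older in $x$ of
every order less than $1/(1+\kappa)$ and in $y$ of every order less than
$1$, each uniformly in the other variable.
\item[(c)] There are a path $\varphi$ with $S(\varphi)=0$ and a number
$\delta>0$ such that, for every $\eps\le1$ and every solution,
\[
P(\rho(X^\eps,\varphi)<\delta)\le\exp(-\eps^{-2}).
\]
\end{itemize}
In particular, (\ref{lower}) fails.
\end{Theorem}

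The two theorems together settle the whole H\"older scale.

\begin{Corollary}
Let $\kappa\ge0$ and $\sigma,\gamma\in(0,1]$. Consider all systems
satisfying $(A_f)$, $(A_C)$, $(A_B)$ in which $f$ is Lipschitz in $x$,
$\sup_x|f(x,\cdot)|_\kappa<\infty$, and
\[
|a(x,y)-a(x',y')|\le K\big(|x-x'|^\sigma+
\operatorname{dist}(y,y')^\gamma\big)
\]
for some $K$. The LDP with the rate function $S$ holds for all of them if
and only if
\[
\sigma(1+\kappa)\ge1\qquad\text{or}\qquad\gamma=1 .
\]
\end{Corollary}

The assumptions of \cite[Theorem 1]{V05} imply both $(R_x)$ and $(R_y)$. For
$\kappa=1$, the condition on $a$ in $(R_x)$ has the form of the
Yamada--Watanabe condition \cite{YW}, although it is imposed on the
dependence on the slow variable, and in any dimension. The moduli of
continuity of $a$ in Theorem \ref{T2} exceed the critical ones only by
powers of a logarithm. We do not determine the best such powers, and we do
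not treat degenerate $a$ or noncompact $M$.

\section{Auxiliary lemmas}

Assumptions $(A_f)$, $(A_C)$, $(A_B)$ are in force. Let $Q$ be a closed ball
centred at $x_0$ of radius at least $1+T\|f\|_\infty$, and let $\mathfrak A$
be the convex hull of $\{\A_x:x\in Q\}$. The operators in $\mathfrak A$ have
common bounds and ellipticity constants, and their matrices have a common
modulus of continuity on $M$. We put $m=\ell+2$ and
$|\xi|_a^2=a\xi\cdot\xi$, write $\|\cdot\|_q$ for the norm of $L^q(M)$, and
identify densities with measures. The letters $K,c$ denote positive
constants whose values may vary. The first two lemmas are standard; see the
Appendix.

\begin{Lemma}\label{L-kr}
Let $\xi_t$ be an It\^o process on $M$ with bounded drift and bounded,
uniformly nondegenerate diffusion matrix, both progressively measurable.
It\^o's formula holds for $u(\xi_t)$ if $u\in W^{2,m}(M)$. There is a
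constant $K$, depending only on $M$ and these bounds, such that for Borel
$g\ge0$ with $K\|g\|_m\le1$ and all $t,\tau\ge0$,
\[
E\Big(\exp\int_t^{t+\tau}g(\xi_s)\,ds\,\Big|\,\F_t\Big)
\le\exp\big(K\|g\|_m(1+\tau)\big).
\]
\end{Lemma}

\begin{Lemma}\label{L-sp}
Let $\A=\frac12a:\nabla^2+B\cdot\nabla$ belong to $\mathfrak A$, and let $V$
be bounded and Borel.

(a) There are a number $\Lambda=\Lambda(\A,V)$ and a function
$w\in\bigcap_{q<\infty}W^{2,q}$ with
\begin{equation}\label{cell}
\A w+\tfrac12|\nabla w|_a^2+V=\Lambda\quad\text{a.e.}
\end{equation}
For the diffusion $y_s$ generated by $\A$, uniformly in the starting point,
$t^{-1}\log E_y\exp\int_0^tV(y_s)\,ds\to\Lambda$.

(b) Let $\G=\A+a\nabla w\cdot\nabla$. Up to a factor there is a unique
$\mu\in L^2$ with
\begin{equation}\label{inv}
\int\G u\,d\mu=0\qquad\text{for all }u\in W^{2,2},
\end{equation}
and it can be chosen to be a probability density. With this choice,
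\begin{equation}\label{J}
J:=\tfrac12\int|\nabla w|_a^2\,d\mu=\int V\,d\mu-\Lambda ,
\end{equation}
and for every bounded Borel $g$,
\begin{equation}\label{ent}
\int g\,d\mu\le J+\Lambda(\A,g).
\end{equation}

(c) $\Lambda$ is continuous in $(a,B,V)\in C\times L^m\times L^m$ and
continuously differentiable along segments, with
\begin{equation}\label{der}
\dot\Lambda=\int\Big(\tfrac12\dot a:(\nabla^2w+\nabla w\otimes\nabla w)
+\dot B\cdot\nabla w+\dot V\Big)d\mu .
\end{equation}
\end{Lemma}

In particular $H(x,\beta)=\Lambda(\A_x,\beta f(x,\cdot))$. By (a), $\Lambda$
is convex in $V$, $\Lambda(\A,0)=0$, and
\begin{equation}\label{lip}
|\Lambda(\A,V)-\Lambda(\A,V')|\le|V-V'|_0 .
\end{equation}
The next lemma freezes the slow variable. It plays the role of Lemma 5 of
\cite{V05}, but involves no coupling with the frozen process.

\begin{Lemma}\label{L-fr}
For any $x\in Q$, $\beta\in\R^d$ and $\nu>0$ there are $\delta\in(0,\nu]$
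and $K_0$ such that for all $\eps,t$ and $\Delta\le\delta$, on the set
$\{|X_t-x|<\delta\}$,
\[
\Big|\log E\Big(\exp\frac{\beta(X_{t+\Delta}-X_t)-\Delta H(x,\beta)}{\eps^2}
\,\Big|\,\F_t\Big)\Big|\le K_0+\frac{\nu\Delta}{\eps^2}.
\]
\end{Lemma}

\noindent{\bf Proof.} Let $w$ correspond to $(\A_x,\beta f(x,\cdot))$, and
put
\begin{gather*}
h(x',\cdot)=\A_{x'}w+\tfrac12|\nabla w|^2_{a(x',\cdot)}+\beta f(x',\cdot)
-H(x,\beta),\\
g_\delta(y)=\sup\{|h(x',y)|:\ |x'-x|\le(1+\|f\|_\infty)\delta\}.
\end{gather*}
Since $h(x,\cdot)=0$ a.e., dominated convergence gives
$\|g_\delta\|_m\to0$ as $\delta\to0$. Let $N$ be the martingale part of
$w(Y_s)-w(Y_t)$, $s\ge t$. By It\^o's formula, the exponential in the lemma
equals $\mathcal E e^\Theta$, where
\begin{gather*}
\mathcal E=\exp\big(N_{t+\Delta}-\tfrac12\langle N\rangle_{t+\Delta}\big),\\
\Theta=w(Y_t)-w(Y_{t+\Delta})+\eps^{-2}\int_t^{t+\Delta}h(X_s,Y_s)\,ds .
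\end{gather*}
As $\nabla w$ is bounded, $\mathcal E$ is the density of a probability
$\tilde P$ that agrees with $P$ on $\F_t$. Under $\tilde P$, in the fast
time, $Y$ acquires the additional bounded drift $a\nabla w$ on this
interval. The bound on this drift does not depend on $\delta$. Hence for
small $\delta$ Lemma \ref{L-kr} gives, on $\{|X_t-x|<\delta\}$,
\[
\tilde E(e^{|\Theta|}\mid\F_t)\le\exp(\osc w+1+\nu\Delta\eps^{-2}).
\]
By Jensen's inequality, $\tilde E(e^\Theta\mid\F_t)$ lies between this
conditional expectation and its reciprocal. \hfill QED

\medskip
The main point of the following estimate is that its constant does not
depend on the size of $V$.

\begin{Lemma}\label{L-main}
For each $\kappa\ge0$ there is $K$ such that for all $\A\in\mathfrak A$, all
$V$ with $|V|_\kappa<\infty$ and all $R\in(0,1]$,
\[
\int|\nabla^2w|\,d\mu\le K\big(R^{-1}(1+J)+R^\kappa|V|_\kappa\big).
\]
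\end{Lemma}

\noindent{\bf Proof.} We may assume that $R$ is below a small constant
depending on $M$, and work in normal coordinates on balls of radius at most
$9R$. Denote open balls by $D(y,s)$, and let $\lambda D$ be the concentric
dilate of $D$. Put $[g]_D=(|D|^{-1}\int_D|g|^m)^{1/m}$ and $U=V-\Lambda$.

{\it Step} 1: {\it the local scale.} Define
\[
r(y)=\sup\Big\{s\le R:\ s^2\sup_{D(y,8s)}|U|\le1\Big\}.
\]
This function is bounded away from zero and Lipschitz with constant $1/8$.
Writing $r=r(y)$, we have
\begin{equation}\label{scale}
\sup_{D(y,8r)}|U|\le r^{-2},\qquad
r^{-2}\le R^{-2}+\sup_{D(y,9r)}|U| .
\end{equation}
The positive function $e^w$ solves $(\A+U)e^w=0$. After a dilation by $1/r$
the coefficients of this equation are bounded by $K$ on $D(y,8r)$, and the
modulus of continuity of the matrix is no worse than before. Harnack's
inequality, the interior $W^{2,m}$ estimate
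\cite[Corollary 9.25, Theorem 9.11]{GT} and the Sobolev embedding give
\begin{equation}\label{grad}
|\nabla w|\le K/r(y)\qquad\text{on }D(y,6r(y)).
\end{equation}
So, after the same dilation, $\G$ has coefficients bounded by $K$ on this
ball.

{\it Step} 2: {\it two properties of $\mu$.} First,
\begin{equation}\label{doub}
\mu(D(y,2s))\le K\mu(D(y,s)),\qquad s\le2r(y).
\end{equation}
Indeed, in normal coordinates $\xi$ at $y$ take $u=(9s^2-|\xi|^2)_+^k$,
$k\ge3$. By (\ref{grad}),
\[
\G u\ge k(9s^2-|\xi|^2)_+^{k-2}\big(c(k-1)|\xi|^2-Ks^2\big).
\]
Fix $k$ large. Then $\G u\ge0$ for $|\xi|\ge s$, $\G u\ge cs^{2k-2}$ for
$s\le|\xi|<2s$, and $\G u\ge-Ks^{2k-2}$ for $|\xi|<s$. Now (\ref{inv}) gives
(\ref{doub}).

Second, for $D=D(y,r(y))$ and $g\in L^m(D)$,
\begin{equation}\label{rh}
\int_D|g|\,d\mu\le K[g]_D\,\mu(D).
\end{equation}
To see this, solve $\G u=|g|1_D$ in $3D$ with zero boundary values. By
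\cite[Theorems 9.15, 9.1, 9.11]{GT} in the dilated coordinates,
$r^{-2}|u|+r^{-1}|\nabla u|\le K[g]_D$ on $2D$. Let $\chi$ be a standard
cut-off function equal to $1$ on $D$ and supported in $2D$. Then
$|\G(\chi u)-|g|1_D|\le K[g]_D1_{2D}$, and (\ref{rh}) follows from
(\ref{inv}) and (\ref{doub}).

{\it Step} 3: {\it a covering.} Choose a maximal family of disjoint balls
$D(y_i,r_i/3)$ with $r_i=r(y_i)$. It is finite. Since $r$ is
$1/8$-Lipschitz, the balls $D_i=D(y_i,r_i)$ cover $M$, and
$\frac34r_i\le r\le\frac54r_i$ on $2D_i$. Put $\mu_i=\mu(D_i)$. For
$z\in2D_i$ we have $D_i\subset D(z,4r(z))$ and $D(z,r_i)\subset4D_i$. So
(\ref{doub}) yields
\begin{equation}\label{comp}
K_\theta^{-1}\mu_i\le\mu(D(z,\theta r_i))\le K\mu_i,
\qquad z\in2D_i,\quad0<\theta\le1 .
\end{equation}
Write $j\sim i$ if $D_j$ meets $2D_i$. In this case $r_j$ is comparable to
$r_i$, and by (\ref{comp}) $\mu_j$ is comparable to $\mu_i$. By a volume
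count, each index occurs in at most $K$ pairs $j\sim i$. In particular
$\sum_i\mu_i\le K$.

{\it Step} 4: {\it a local inequality.} Put
\[
A_i=[\nabla^2w]_{D_i}+\sup_{9D_i}|U|,\quad
G_i=r_i^{-1}\sup_{D_i}|\nabla w|,\quad
\tilde G_i=r_i^{-1}\sup_{2D_i}|\nabla w|,
\]
and $b=R^\kappa|V|_\kappa$. We claim that
\begin{equation}\label{loc}
A_i\le K(\tilde G_i+b).
\end{equation}
By (\ref{cell}) and (\ref{grad}), in coordinates on $2D_i$,
\begin{equation}\label{eqloc}
\big|\tfrac12a:\partial^2w+U\big|\le K\tilde G_i .
\end{equation}
There is a polynomial $\Pi$ of degree at most $\kappa$ with
$|U-\Pi|\le Kb$ on $9D_i$. For $\kappa>0$ take a Taylor polynomial of $U$,
and for $\kappa=0$ take $\Pi=0$. Let $p=\sup_{9D_i}|\Pi|$. All norms on
polynomials of bounded degree are equivalent, so there is a coordinate ball
$D'\subset D_i$ of radius $cr_i$ on which $\pm\Pi\ge cp$ for one choice of
sign. On $D'$ we then have
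\[
\mp\tfrac12a:\partial^2w\ge h:=cp-K(\tilde G_i+b).
\]
If $h>0$, comparison with a paraboloid by the maximum principle
\cite[Theorem 9.1]{GT} gives $\osc_{D'}w\ge chr_i^2$. On the other hand,
$\osc_{2D_i}w\le Kr_i^2\tilde G_i$. In all cases, therefore,
$\sup_{9D_i}|U|\le K(\tilde G_i+b)$. The interior $W^{2,m}$ estimate, applied
to $w-w(y_i)$ and (\ref{eqloc}), now proves (\ref{loc}).

{\it Step} 5: {\it summation.} Let $\Sigma=\sum_i\mu_iA_i<\infty$. As
$\tilde G_i\le K\sum_{j\sim i}G_j$, Steps 3 and 4 give
\[
\Sigma\le K\sum_j\mu_jG_j+Kb .
\]
Given $\theta\in(0,1/2)$, take a ball of radius $\theta r_j$ inside $D_j$
whose closure contains a maximum point of $|\nabla w|$ over $\overline{D_j}$.
By Morrey's inequality, on this ball
$r_j^{-1}|\nabla w|\ge G_j-K\theta^{1-\ell/m}A_j$. Integrating and using
(\ref{comp}), we get
\[
\mu_jG_j\le K\theta^{1-\ell/m}\mu_jA_j
+K_\theta\int_{D_j}r^{-1}|\nabla w|\,d\mu .
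\]
Fix $\theta$ so small that the first terms can be absorbed into $\Sigma$.
Then
\[
\Sigma\le K\int r^{-1}|\nabla w|\,d\mu+Kb
\le K\sqrt J\,\Big(\int r^{-2}d\mu\Big)^{1/2}+Kb .
\]
By (\ref{scale}),
$\int r^{-2}d\mu\le K\sum_i\mu_ir_i^{-2}\le K(R^{-2}+\Sigma)$. Hence
$\Sigma\le K(J+R^{-1}\sqrt J+b)$. Finally
$\int|\nabla^2w|\,d\mu\le K\Sigma$ by (\ref{rh}). \hfill QED

\medskip
Conditions $(R_x)$ and $(R_y)$ enter the proof of Theorem \ref{T1} only
through the next lemma. For $\Gamma\ge1$ put
\[
L_\Gamma(x,x',\alpha)=\sup_\beta\big(\alpha\beta-H(x',\beta)
-\Gamma\omega(|x-x'|)\,|\beta|\big).
\]
This is the least cost at the point $x'$ of a velocity within
$\Gamma\omega(|x-x'|)$ of $\alpha$.

\begin{Lemma}\label{L-cmp}
Assume $(R_x)$ or $(R_y)$. For every $\nu\in(0,1)$ there are $\Gamma\ge1$
and $\delta>0$ such that for $x,x'\in Q$ and $\alpha\in\R^d$,
\begin{gather}
L_\Gamma(x,x',\alpha)\le\Gamma(1+L(x,\alpha))\quad\text{if }|x-x'|\le\delta,
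\label{dom}\\
\limsup_{x'\to x}L_\Gamma(x,x',\alpha)\le(1+\nu)L(x,\alpha)+\nu .
\label{usc}
\end{gather}
\end{Lemma}

\noindent{\bf Proof.} Write $F=f(x,\cdot)$. Let $a,B$ denote the
coefficients at $x$, and $a',B'$ those at $x'$. By (\ref{lip}),
\begin{equation}\label{ff}
\Lambda(\A_{x'},\beta F)\le H(x',\beta)+\omega(|x-x'|)|\beta| .
\end{equation}

{\it Step} 1: {\it the case $(R_x)$.} Put $\lambda=(1+\nu)^{-1}$, and for
$0\le\theta\le1$ let
\[
\A^\theta=(1-\theta)\A_x+\theta\A_{x'},\quad
\lambda_\theta=\lambda+\theta(1-\lambda),\quad
h(\theta)=\lambda_\theta^{-1}\Lambda(\A^\theta,\lambda_\theta\beta F).
\]
Let $w,\mu,J$ correspond to $(\A^\theta,\lambda_\theta\beta F)$. By
(\ref{der}) and (\ref{J}),
\[
h'(\theta)=\lambda_\theta^{-1}(E_1+E_2)+(1-\lambda)\lambda_\theta^{-2}J,
\]
where
\[
E_1=\tfrac12\int(a'-a):(\nabla^2w+\nabla w\otimes\nabla w)\,d\mu,\qquad
E_2=\int(B'-B)\cdot\nabla w\,d\mu .
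\]
Let $\eta\in(0,1)$ and $s=\|a'-a\|_\infty$. If $0<s\le\eta$, Lemma
\ref{L-main} with $R=s/\eta$ gives
\[
|E_1|\le K\eta(1+J)+K\eta^{-\kappa}s^{1+\kappa}|\beta| .
\]
For $s=0$ this is trivial. Next, let $g=\eta^{-2}|B'-B|^2$. The map
$x\mapsto B(x,\cdot)\in L^{2m}$ is uniformly continuous on $Q$. So, by Lemma
\ref{L-kr}, there is $\delta=\delta(\eta)$ such that $|x-x'|\le\delta$
implies both $\Lambda(\A^\theta,g)\le1$ and $s\le\eta$. Then by (\ref{ent}),
\[
|E_2|\le\eta\int(|\nabla w|^2+g)\,d\mu\le K\eta(1+J).
\]
Choose $\eta$ so small that the total coefficient of $1+J$ in these two
bounds is at most $1-\lambda=\lambda\nu$. Using $(R_x)$ we obtain
$h'(\theta)\ge-\nu-K_\nu\omega(|x-x'|)|\beta|$. Integrate over $\theta$ and
apply (\ref{ff}). With $\Gamma=K_\nu+2$ the result is
\[
\lambda^{-1}H(x,\lambda\beta)\le H(x',\beta)+\nu
+\Gamma\omega(|x-x'|)|\beta|
\]
for all $\beta$. Therefore $L_\Gamma(x,x',\alpha)\le(1+\nu)L(x,\alpha)+\nu$
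whenever $|x-x'|\le\delta$, which proves both assertions.

{\it Step} 2: {\it the case $(R_y)$, proof of (\ref{dom}).} Now
$\A_xu=\frac12\dv(a\nabla u)+b\cdot\nabla u$ with $b=B-\frac12\dv a$, and
similarly at $x'$. The fields $b'$ are uniformly bounded, and $b'\to b$
weakly as $x'\to x$. For a probability density $\mu=\phi^2$ with
$0\le\phi\in W^{1,2}$, define
\[
j_x(\mu)=\tfrac12a\nabla\mu-b\mu,\qquad
I_x(\mu)=\sup_{u\in C^\infty}\int\big(j_x(\mu)\cdot\nabla u
-\tfrac12|\nabla u|_a^2\,\mu\big)\,dy .
\]
This is the Donsker--Varadhan functional \cite{DV}. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{Ib}
I_{x'}(\mu)\le K\|\phi\|_{W^{1,2}}^2,\qquad x'\in Q .
\end{equation}
Multiply (\ref{cell}) by $\mu$, integrate by parts, and approximate $w$ in
$C^1$. This gives $\int V\,d\mu-\Lambda(\A_{x'},V)\le I_{x'}(\mu)$. In view
of (\ref{ff}), for every $\Gamma\ge1$,
\begin{equation}\label{LI}
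L_\Gamma(x,x',\alpha)\le I_{x'}(\mu)\qquad\text{if }\int F\,d\mu=\alpha .
\end{equation}

We may assume $L(x,\alpha)<\infty$. We claim that there is $\mu=\phi^2$ with
\begin{equation}\label{opt}
\int F\,d\mu=\alpha,\quad I_x(\mu)\le L(x,\alpha),\quad
\|\phi\|^2_{W^{1,2}}\le K(1+L(x,\alpha)).
\end{equation}
First let $\alpha=\nabla_\beta H(x,\beta)$ for some $\beta$, and let
$w,\mu,J$ correspond to $(\A_x,\beta F)$. By (\ref{der}) and (\ref{J}),
$\int F\,d\mu=\alpha$ and $L(x,\alpha)=J$. The operator $\G$ has divergence
form with a bounded drift, and it annihilates constants. By the Fredholm
alternative its adjoint has a nonzero null vector in $W^{1,2}$, which by
Lemma \ref{L-sp}(b) is a multiple of $\mu$. By Harnack's inequality
\cite[Theorem 8.20]{GT}, $\mu$ is bounded above and away from zero. So
(\ref{inv}) takes the form
\[
\int j_x(\mu)\cdot\nabla u\,dy=\int a\nabla w\cdot\nabla u\,d\mu,
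\qquad u\in W^{1,2}.
\]
This gives $I_x(\mu)\le J$. The choice $u=\log\mu$ gives
$\int|\nabla\mu|^2\mu^{-1}dy\le K(1+J)$, and (\ref{opt}) follows.

In general, by \cite[Theorems 7.5, 23.4, 23.5]{Ro}, there are points
$\alpha_n=\nabla_\beta H(x,\beta_n)\to\alpha$ with
$L(x,\alpha_n)\to L(x,\alpha)$. A subsequence of the corresponding $\phi_n$
converges weakly in $W^{1,2}$ and strongly in $L^2$. Then $\mu_n$ and
$j_x(\mu_n)$ converge weakly in $L^1$, so the limit satisfies (\ref{opt}).
Now (\ref{dom}) follows from (\ref{Ib}), (\ref{LI}) and (\ref{opt}).

{\it Step} 3: {\it the case $(R_y)$, proof of (\ref{usc}).} Keep $x$,
$\alpha$ and $\mu$ from (\ref{opt}) fixed, and let $x'\to x$. We correct
$\mu$ to compensate for the oscillations of $b'-b$. Let $\zeta$ be the
solution with mean zero of
\[
\dv Z=0,\qquad Z:=\tfrac12a\nabla\zeta-(b'-b).
\]
The map $b'-b\mapsto\zeta$ is linear and bounded from $L^q$ to $W^{1,q}$ for
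$1<q<\infty$. Hence $\zeta\to0$ weakly in every $W^{1,q}$, and so uniformly.
Also $Z\to0$ weakly in every $L^q$.

The image of $C^\infty(M)$ under the map
$\chi\mapsto\int(1,F)\chi\,d\mu\in\R^{1+d}$ is a closed subspace, so it
equals the image of $C(M)$. Using a linear right inverse on this subspace,
we find smooth $\chi$, tending to $0$ in $C^1$, with
$\int(1,F)(\zeta+\chi)\,d\mu=0$. Put $g=1+\zeta+\chi$ and $\mu'=g\mu$. For
$x'$ near $x$ this is a probability density with $\int F\,d\mu'=\alpha$. Its
square root is in $W^{1,2}$, because $\phi\in L^p$ for some $p>2$. A direct
calculation gives
\begin{multline*}
j_{x'}(\mu')-j_x(\mu)=\mu Z+\tfrac12(ga'-a)\nabla\mu\\
+\mu\big(\tfrac12(a'-a)\nabla\zeta+\tfrac12a'\nabla\chi-(g-1)b'\big).
\end{multline*}
Each term other than $\mu Z$ is $\phi$ times a field tending to $0$ in
$L^2$.

To handle $\mu Z$, regard $Z$ as a $1$-form and solve
$(1+\mathrm d\mathrm d^*+\mathrm d^*\mathrm d)\xi=Z$. Then $\xi\to0$ weakly
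in $W^{2,m}$, and so in $C^1$. Since $\mathrm d^*Z=0$, also
$\mathrm d^*\xi=0$, and $Z=\xi+\mathrm d^*\mathrm d\xi$. Thus for smooth $u$,
\begin{align*}
\Big|\int\mu Z\cdot\nabla u\,dy\Big|
&=\Big|\int\big(\mu\langle\xi,\mathrm du\rangle
+\langle\mathrm d\xi,\mathrm d\mu\wedge\mathrm du\rangle\big)\,dy\Big|\\
&\le K\|\xi\|_{C^1}\|\phi\|_{W^{1,2}}\|\phi\nabla u\|_2 .
\end{align*}
Write $q(u)=\int|\nabla u|_a^2\,d\mu$. We have shown that, with some
$\eta\to0$ independent of $u$,
\[
\Big|\int(j_{x'}(\mu')-j_x(\mu))\cdot\nabla u\,dy\Big|
\le\eta\sqrt{q(u)}\le\tfrac\eta2(1+q(u)).
\]
We may also assume that $\int|\nabla u|_{a'}^2\,d\mu'\ge(1-\eta)q(u)$. Hence
$I_{x'}(\mu')\le\eta/2+(1-2\eta)^{-1}I_x(\mu)$. Together with (\ref{LI}) and
(\ref{opt}) this proves (\ref{usc}). \hfill QED

\section{Proof of Theorem \ref{T1}}

{\bf 1.} The assertions about $H$ follow from Lemma \ref{L-sp}, since $Q$
may be taken arbitrarily large. Let $\mathcal C$ be the compact set of paths
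$\psi$ with $|\psi_0-x_0|\le1$ and Lipschitz constant at most
$\|f\|_\infty$. It contains $X^\eps$ for small $\eps$. Since
$|H(x,\beta)|\le\|f\|_\infty|\beta|$, we have $S=\infty$ outside
$\mathcal C$. For a continuous function $\beta:[0,T]\times Q\to\R^d$ define
\[
\Phi_\beta(\psi)=\int_0^T\big(\beta(t,\psi_t)\dot\psi_t
-H(\psi_t,\beta(t,\psi_t))\big)\,dt .
\]
This functional is continuous on $\mathcal C$, because uniform convergence
in $\mathcal C$ entails weak convergence of the derivatives.

\medskip\noindent
{\bf 2.} We show that for every such $\beta$,
\begin{equation}\label{mart}
\lim_{\eps\to0}\eps^2\log E\exp\big(\eps^{-2}\Phi_\beta(X^\eps)\big)=0 .
\end{equation}
Fix $\nu>0$. Cover the compact set $Q\times\{|p|\le\sup|\beta|\}$ by
finitely many sets
\[
O_i=\{(x,p):\ |x-x_i|<\delta_i,\ |p-p_i|<\nu\},
\]
where $(x_i,p_i)$ belongs to the compact set and $\delta_i\le\nu$ is given
by Lemma \ref{L-fr} for $(x_i,p_i,\nu)$. Take $\Delta=T/n\le\min_i\delta_i$
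and $t_k=k\Delta$. Let $i(k)$ be the first index with
$(X_{t_k},\beta(t_k,X_{t_k}))\in O_{i(k)}$; it is $\F_{t_k}$-measurable. Put
\[
\Xi=\sum_{k=0}^{n-1}\big(p_{i(k)}(X_{t_{k+1}}-X_{t_k})
-\Delta H(x_{i(k)},p_{i(k)})\big).
\]
Lemma \ref{L-fr} and successive conditioning give
\[
\big|\eps^2\log E\exp(\eps^{-2}\Xi)\big|\le\eps^2nK_0+\nu T,
\]
where $K_0$ is the largest of the finitely many constants from that lemma.
By uniform continuity of $\beta$ and $H$ on compact sets,
$|\Xi-\Phi_\beta(X)|$ is bounded by a nonrandom quantity which is
independent of $\eps$ and tends to $0$ with $\nu$. This proves (\ref{mart}).

\medskip\noindent
{\bf 3.} As $\mathcal C$ is compact, every sequence $\eps\to0$ has a
subsequence along which $X^\eps$ satisfies an LDP in $\mathcal C$ with some
lower semicontinuous rate function $\tilde S$
\cite[Lemma 4.1.23]{DZ}. Clearly $\tilde S(\psi)=\infty$ if
$\psi_0\ne x_0$. By (\ref{mart}) and Varadhan's lemma
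\cite[Theorem 4.3.1]{DZ},
\begin{equation}\label{max}
\max_{\mathcal C}(\Phi_\beta-\tilde S)=0\qquad
\text{for every continuous }\beta .
\end{equation}
To prove (\ref{upper}) it suffices to show that every such $\tilde S$
satisfies $\tilde S\ge S$. To prove (\ref{lower}) it suffices to show that
$\tilde S\le S$.

\medskip\noindent
{\bf 4. The upper bound.} Let $\psi\in\mathcal C$ and $\psi_0=x_0$. Then
$\sup_\beta\Phi_\beta(\psi)=S(\psi)$. Indeed, $\Phi_\beta(\psi)\le S(\psi)$
by the definition of $L$. Conversely, by monotone convergence $S(\psi)$ is
approached by Borel functions $\beta(t)$ with finitely many values, and
these are bounded a.e.\ limits of continuous functions. So (\ref{max}) gives
$\tilde S\ge S$. The same representation shows that $S$ is lower
semicontinuous, and hence has compact level sets.

\medskip\noindent
{\bf 5. The lower bound.} Assume $(R_x)$ or $(R_y)$. Let
$S(\varphi)<\infty$ and $\nu\in(0,1)$, and take $\Gamma,\delta$ from Lemma
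\ref{L-cmp}. We choose a feedback $\beta$ that pushes the slow motion
towards $\varphi$. Put
\[
g(r)=\exp\int_1^r\frac{du}{\omega(u)},\quad g(0)=0,\qquad
\Psi_k(t,z)=k\Big(e^{-\Gamma t}g(|z|)-\frac1k\Big)_+^2 .
\]
By Osgood's condition $g$ is continuous and strictly increasing on
$[0,\infty)$. So $\Psi_k$ vanishes near $z=0$ and is of class $C^1$, and
\begin{equation}\label{Psi}
\partial_t\Psi_k=-\Gamma\omega(|z|)\,|\nabla_z\Psi_k| .
\end{equation}
Take $\beta(t,x)=\nabla_z\Psi_k(t,\varphi_t-x)$, and let $\psi=\psi^k$
attain the maximum in (\ref{max}). Then $\psi_0=x_0$, and by Step 4,
\[
\Phi_\beta(\psi)=\tilde S(\psi)\ge S(\psi)\ge\Phi_\beta(\psi).
\]
Hence $\tilde S(\psi)=S(\psi)$, and with $\beta_t=\beta(t,\psi_t)$,
\[
L(\psi_t,\dot\psi_t)=\beta_t\dot\psi_t-H(\psi_t,\beta_t)
\qquad\text{for a.e. }t .
\]
Let $z_t=\varphi_t-\psi_t$. The last identity and (\ref{Psi}) give, for
a.e.\ $t$,
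\begin{align}
L(\psi_t,\dot\psi_t)+\frac d{dt}\Psi_k(t,z_t)
&=\beta_t\dot\varphi_t-H(\psi_t,\beta_t)-\Gamma\omega(|z_t|)|\beta_t|
\nonumber\\
&\le L_\Gamma(\varphi_t,\psi_t,\dot\varphi_t).\label{key}
\end{align}

\medskip\noindent
{\bf 6.} Up to the first time at which $|z_t|=\delta$, the inequalities
(\ref{key}), (\ref{dom}) and $L\ge0$ give
$\Psi_k(t,z_t)\le\Gamma(T+S(\varphi))$. Thus, up to that time,
\[
g(|z_t|)\le e^{\Gamma T}\Big(k^{-1}
+\sqrt{\Gamma(T+S(\varphi))/k}\Big).
\]
For large $k$ the level $\delta$ is therefore never reached, and
$\psi^k\to\varphi$ uniformly. Integrate (\ref{key}) over $[0,T]$ and use
$\Psi_k\ge0$ and $\Psi_k(0,0)=0$. By lower semicontinuity of $\tilde S$,
\[
\tilde S(\varphi)\le\liminf_{k\to\infty}S(\psi^k)
\le\limsup_{k\to\infty}\int_0^T
L_\Gamma(\varphi_t,\psi^k_t,\dot\varphi_t)\,dt .
\]
By (\ref{dom}) the integrands have a common integrable majorant. So Fatou's
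lemma and (\ref{usc}) bound the right side by $(1+\nu)S(\varphi)+\nu T$.
Letting $\nu\to0$ we get $\tilde S(\varphi)\le S(\varphi)$. \hfill QED

\section{Proof of Theorem \ref{T2}}

The first slow coordinate will be the time. On the $n$th of a sequence of
time intervals accumulating at $0$, both $f$ and $a$ oscillate in $y$ with
frequency $2^n$. A tiny positive value of the second coordinate switches on
the oscillation of $a$. This produces a drift that is too expensive to
resist, and large enough to switch on the oscillation in the next interval.

\medskip\noindent
{\bf 1. The system.} Write $x=(t,z)$, and take $x_0=0$, $y_0=0$. Let
$\mathcal I_n=(\frac1{n+1},\frac1n)$. Fix a nonzero smooth unimodal function
with values in $[0,1]$ and support in $(0,1)$, and let $\chi_n$ be its affine
copy on $\mathcal I_n$. Then
\[
|\chi_n'|\le Kn^2,\qquad\int\chi_n\ge\int\chi_n^2\ge cn^{-2}.
\]
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to
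$1$ on $[1,\infty)$. Put
\[
c_n=n^{-2}2^{-n\kappa},\quad s_n=n^52^{-n},\quad
r_n=n^{-1}2^{-n(1+\kappa)},\quad h_n=n^3r_n ,
\]
and define $f=(1,g)$ and $C=\sqrt a$ by
\begin{align*}
g(t,y)&=\sum_{n\ge n_0}\chi_n(t)\big(c_n\cos2^ny+h_n\cos y\big),\\
a(t,z,y)&=1-\sum_{n\ge n_0}s_n\chi_n(t)\,\vartheta(z/r_n)\cos2^ny .
\end{align*}
The integer $n_0$ will be large. The constants $c,K$ below may depend on
$\kappa$, but not on $n_0$ or $\eps$.

The supports of the $\chi_n$ are disjoint, $c_n+h_n\to0$, and both
$n^2(c_n+h_n)$ and $2^{n\kappa}c_n+h_n$ are bounded. This gives (a). For
large $n_0$ we have $s_n\le1/2$. The $n$th term of $a$ has H\"older
constants at most $Ks_nr_n^{-\sigma}$ of order $\sigma$ in $x$, and at most
$Ks_n2^{n\gamma}$ of order $\gamma$ in $y$. These are summable if
$\sigma<1/(1+\kappa)$ and $\gamma<1$, which gives (b). The coefficients are
bounded and continuous, so solutions exist.

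Let $\varphi_t=(t,0)$. On this path $a=1$, so the frozen invariant measure
is uniform, and (\ref{der}) gives
$\nabla_\beta H(\varphi_t,0)=(1,0)=\dot\varphi_t$. Hence $S(\varphi)=0$.

\medskip\noindent
{\bf 2. A likely event.} Take any solution $X_t=(t,Z_t)$, $Y_t$ with
$\eps\le1$. Put $a_t=a(X_t,Y_t)$ and $A^n_t=\int_0^ta_s\cos(2^nY_s)\,ds$. By
It\^o's formula,
\[
A^n_t=2\eps^24^{-n}(1-\cos2^nY_t)+N^n_t,
\]
where $N^n$ is a continuous martingale with
$\langle N^n\rangle_1\le6\eps^24^{-n}$. The first term is at most
$n2^{-n-1}$ for $n\ge3$. The exponential martingale inequality therefore
gives
\[
P\Big(\sup_{t\le1}|A_t^n|>n2^{-n}\Big)\le2\exp\big(-n^2/(48\eps^2)\big).
\]
Consequently, if $n_0$ is large, the event
\[
\Omega_0=\Big\{\sup_{t\le1}|A^n_t|\le n2^{-n}\text{ for all }n\ge n_0\Big\}
\]
has probability at least $1-\exp(-\eps^{-2})$ for all $\eps\le1$. From now on
we argue pathwise on $\Omega_0$.

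\medskip\noindent
{\bf 3. A decomposition.} For $s\in\mathcal I_n$ we have
\[
\cos2^nY_s=a_s\cos2^nY_s+s_n\chi_n(s)\vartheta(Z_s/r_n)\cos^2(2^nY_s).
\]
Hence $Z=Z^1+Z^2+Z^3$, where, with sums over $n\ge n_0$,
\begin{gather*}
Z^1_t=\sum c_n\int_0^t\chi_n\,dA^n,\qquad
Z^2_t=\sum h_n\int_0^t\chi_n\cos Y_s\,ds,\\
Z^3_t=\sum c_ns_n\int_0^t\chi_n^2\,\vartheta(Z_s/r_n)\cos^2(2^nY_s)\,ds .
\end{gather*}
The process $Z^3$ is nonnegative and nondecreasing. The variation of
$\chi_n$ is at most $2$, so integration by parts bounds the $n$th term of
$Z^1$ by $3c_nn2^{-n}=3r_n$. The $n$th term of $Z^2$ is at most $nr_n$ in
absolute value. Summing, we obtain
\begin{equation}\label{err}
|Z^1_t|\le6r_n,\qquad|Z^2_t|\le2nr_n\qquad\text{for }t\le1/n .
\end{equation}

\medskip\noindent
{\bf 4. The cascade.} Call an index $n\ge n_0$ \emph{active} if $Z\ge r_n$
throughout $\mathcal I_n$. Since $Y$ is continuous and $Y_0=0$, there is a
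random $n\ge n_0$ such that $\cos Y_s\ge1/2$ on $[0,1/n]$. For
$t\in\mathcal I_n$ we then have
\[
Z_t\ge\tfrac12h_{n+1}\int\chi_{n+1}-6r_n\ge(cn-6)r_n\ge r_n,
\]
provided $n_0$ is large. So an active index exists.

Suppose that $n>n_0$ is active. Then $\vartheta(Z_s/r_n)=1$ on
$\mathcal I_n$. Since $1/2\le a_s\le3/2$,
\[
\cos^2(2^nY_s)\ge\tfrac23a_s\cos^2(2^nY_s)
\ge\tfrac16+\tfrac13a_s\cos(2^{n+1}Y_s).
\]
Using the bound on $A^{n+1}$ and another integration by parts, we get for
large $n_0$
\[
Z^3_{1/n}\ge c_ns_n\Big(\tfrac16\int\chi_n^2-(n+1)2^{-n-1}\Big)
\ge c\,c_ns_nn^{-2}=cn^2r_n .
\]
As $r_{n-1}\le Kr_n$, it follows from (\ref{err}) that for
$t\in\mathcal I_{n-1}$,
\[
Z_t\ge cn^2r_n-(2n+4)r_{n-1}\ge r_{n-1},
\]
again provided $n_0$ is large. Thus $n-1$ is active. By downward induction
$n_0$ is active. So $\rho(X,\varphi)\ge r_{n_0}$ on $\Omega_0$, and (c) holds
with $\delta=r_{n_0}$. \hfill QED

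\bigskip
\begin{center}{\bf APPENDIX}\end{center}

\noindent{\bf A. Comments on Lemma \ref{L-kr}.} Consider an It\^o process in
$\R^\ell$ with coefficients bounded as in the lemma. Krylov's estimate
\cite[Chapter 2]{Kr} states that the expected integral of $g\ge0$ along the
process, up to the exit time from a fixed ball, is at most $K\|g\|_m$. Apply
it in charts, between the successive times at which $\xi$ has moved a fixed
small distance. The number of such times in a unit interval has bounded
conditional expectation, since the coefficients are bounded. Therefore
\[
E\Big(\int_t^{t+1}g(\xi_s)\,ds\,\Big|\,\F_t\Big)\le\tfrac12K\|g\|_m
\qquad\text{for all }t .
\]
Expanding the exponential (Khasminskii's lemma) bounds the conditional
exponential moment over a unit interval by
$(1-\frac12K\|g\|_m)^{-1}\le\exp(K\|g\|_m)$. It remains to iterate. The same
estimate extends It\^o's formula from smooth functions to
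$W^{2,m}\subset C^1$.

\medskip\noindent
{\bf B. Comments on Lemma \ref{L-sp}.} For $1<q<\infty$ and large $k$, the
operator $\mathcal R=(k-\A-V)^{-1}$ is an isomorphism from $L^q$ onto
$W^{2,q}$, by the $L^q$ theory of \cite[Chapter 9]{GT}. On $C(M)$ it is
compact, and strongly positive by the strong maximum principle. The
Krein--Rutman theorem gives an algebraically simple eigenvalue $\Lambda$ of
$\A+V$, with a strictly positive eigenfunction $v$ and a positive
eigenfunctional $v^*$. No other eigenvalue has a positive eigenfunction. A
power of $\mathcal R$ maps $L^2$ into $C(M)$, so $v^*\in L^2$. Normalize by
$\int vv^*=1$, and put $w=\log v$ and $\mu=vv^*$.

Then (\ref{cell}) holds. The limit in (a) follows because
$v(y_t)\exp\int_0^t(V(y_s)-\Lambda)\,ds$ is a martingale. The identity
$\G u=v^{-1}(\A+V-\Lambda)(vu)$ gives (\ref{inv}) and the uniqueness of
$\mu$. Taking $u=w$ in (\ref{inv}) gives (\ref{J}). If $u$ solves
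(\ref{cell}) with $g$ in place of $V$, then
\[
\G u=\Lambda(\A,g)-g-\tfrac12|\nabla u|_a^2+a\nabla w\cdot\nabla u
\le\Lambda(\A,g)-g+\tfrac12|\nabla w|_a^2,
\]
and (\ref{inv}) gives (\ref{ent}).

Finally, $\A+V:W^{2,m}\to L^m$ depends linearly and boundedly on
$(a,B,V)\in C\times L^m\times L^m$. As $\Lambda$ is simple, the implicit
function theorem shows that $\Lambda$ and the normalized $v$ depend smoothly
on these data. The perturbed $v$ stays positive, so the perturbed eigenvalue
is the principal one. Differentiating $(\A+V-\Lambda)v=0$ and pairing with
$v^*$ gives (\ref{der}).

\end{document}
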